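\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks]{hyperref}
\usepackage{microtype}
\usepackage{mathtools, amsthm, thmtools, amsfonts, amssymb, amsmath}
\usepackage{thm-restate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\DeclareMathOperator{\IT}{IT}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}

\title{Supersaturation of Independent Transversals in Bipartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let the vertices of a graph of maximum degree $\Delta$ be partitioned into $n$ blocks of size at least $2\Delta$. Haxell's theorem guarantees one independent transversal, and Buys, Kang and Ozeki conjectured that there are at least $2\Delta^n$. We prove that if the graph is bipartite, then there are at least $\Delta^n$, whatever the partition. The conjectured extremal graphs are bipartite, so this determines the minimum over bipartite graphs to within a factor of $2$, for all $\Delta$ and $n$.

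The count follows from a sharp entropy inequality. There is a random independent transversal that is uniform on every block and whose entropy is at most one bit per block below that of independent choices. The inequality also allows non-uniform marginals, and an arbitrary matroid in place of the partition.
\end{abstract}

\section{Introduction}

Hall's theorem finds a perfect matching in every regular bipartite graph. The inequalities of van der Waerden and Schrijver (see~\cite{Sch98,Gur08}) say how many there must be, with the best possible exponential rate. This paper concerns the same passage from existence to counting for independent transversals.

Suppose that the vertices of a graph of maximum degree $\Delta$ are partitioned into $n$ blocks, and that we wish to choose pairwise non-adjacent vertices, one from each block. Haxell~\cite{Hax95,Hax01} proved that this is possible if every block has size at least $2\Delta$. Szab\'o and Tardos~\cite{SzTa06} showed that $2\Delta-1$ does not suffice, even for disjoint unions of copies of $K_{\Delta,\Delta}$. Buys, Kang and Ozeki~\cite{BKO} began the study of the whole solution space at this threshold. They proved that it is connected under one-vertex changes as soon as the blocks have size $2\Delta+1$, and they conjectured that at size $2\Delta$ it is smallest for a disjoint union of copies of $K_{\Delta,\Delta}$, proposing $2\Delta^n$ as the minimum.

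Several lower bounds are known. Wanless and Wood~\cite{WaWo22} obtained $(t/2)^n$ solutions for blocks of size $t\ge4\Delta$. At the threshold itself, Tang and Zhao~\cite{TaZh25} obtained $c_n\Delta^n$ solutions, for some $c_n>0$, when $\Delta$ is large in terms of $n$. Cames van Batenburg, Haxell, Kang and Wdowinski~\cite{CHKW26} recently confirmed the conjecture for $n\le3$ and proved the general lower bound
\[
(2\Delta)^{\left(1-\frac1{2\Delta-1}\right)\frac n2},
\]
which is roughly the square root of the conjectured value. We prove the conjectured bound, up to a factor of $2$, for all bipartite graphs. This class contains the conjectured extremal graphs, as well as the sharpness examples for Haxell's theorem and for the connectivity theorem of~\cite{BKO} (see~\cite{Wdo26}). We do not settle the conjecture in full: our argument does not cover non-bipartite graphs, and it recovers the last factor of $2$ only when the bipartition is unbalanced.

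The result can also be read in terms of information. If we choose a uniformly random vertex from each block independently, then the outcome has entropy $n\log(2\Delta)$, but it will usually contain edges. We show that the $n$ choices can be coupled, with each remaining uniform, so that an edge never appears and the entropy falls by at most $n\log2$. Thus avoiding all conflicts costs at most one bit per block.

To state this precisely, let $\U$ be a partition of $V(G)$ into \emph{blocks}, and call it \emph{$t$-thick} if every block has size at least $t$. An \emph{independent transversal} is an independent set of $G$ that meets every block exactly once. We write $\IT(G,\U)$ for the set of these, and we assume throughout that $\Delta\ge1$.

\begin{theorem}[\cite{Hax95,Hax01}]\label{thm:haxell}
If $G$ has maximum degree $\Delta$ and $\U$ is $(2\Delta)$-thick, then $\IT(G,\U)$ is nonempty.
\end{theorem}

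\begin{conjecture}[\cite{BKO}; see also {\cite[Conjecture~4]{CHKW26}}]\label{conj:bko}
If $G$ has maximum degree $\Delta$ and $\U$ has $n$ blocks, each of size $2\Delta$, then $|\IT(G,\U)|\ge2\Delta^n$.
\end{conjecture}

Here is our main theorem. The blocks need not respect the bipartition.

\begin{restatable}{theorem}{mainTheorem}\label{thm:main}
Let $G$ be a bipartite graph of maximum degree $\Delta$ and let $\U$ be a $(2\Delta)$-thick partition of $V(G)$ with $n$ blocks. Then
\[
|\IT(G,\U)|\ \ge\ \prod_{U\in\U}\frac{|U|}2\ \ge\ \Delta^n .
\]
If every block has size $2\Delta$ and $G$ has a bipartition whose sides differ in size by at least $2\Delta$, then $|\IT(G,\U)|\ge2\Delta^n$.
\end{restatable}

The standard cyclic construction shows that $\Delta^n$ is within a factor of $2$ of the truth. Take $n$ disjoint copies of $K_{\Delta,\Delta}$ with sides $(A_i,B_i)$, $i\in\mathbb Z_n$, and the blocks $U_i=A_i\cup B_{i+1}$. If $U_i$ is represented in $B_{i+1}$, then $U_{i+1}$ must be represented in $B_{i+2}$. Hence an independent transversal lies entirely in $\bigcup_iA_i$ or entirely in $\bigcup_iB_i$, and there are exactly $2\Delta^n$ of them. Note also that, for bipartite graphs, \autoref{thm:main} extends the bound $(t/2)^n$ of Wanless and Wood from $t\ge4\Delta$ down to the existence threshold.

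We deduce \autoref{thm:main} from a statement with arbitrary marginals, in which the partition may be replaced by a matroid. Let $M$ be a matroid on $V(G)$, and let $P(M)\subseteq\R^{V(G)}$ be the convex hull of the indicator vectors of its bases. We call a base \emph{stable} if it spans no edge of $G$. For the matroid whose bases are the transversals of $\U$, the stable bases are the independent transversals, and $P(M)$ consists of the nonnegative vectors that sum to $1$ on each block. We write $x(S)=\sum_{v\in S}x_v$. Logarithms are natural, $H$ denotes Shannon entropy, and $h(s)=-s\log s-(1-s)\log(1-s)$, with $0\log0=0$.

\begin{theorem}\label{thm:entropy}
Let $G$ be a bipartite graph with sides $A$ and $B$, let $M$ be a matroid of rank $n$ on $V(G)$, and let $x\in P(M)$ have positive coordinates. Write $d_v=x(N(v))$. Suppose that $d_b<1$ for all $b\in B$, and that the numbers $q_b=x_b/(1-d_b)$ satisfy
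\begin{equation}\label{eq:budget}
q(N(a))\le1\qquad\text{for all }a\in A .
\end{equation}
Then there is a random stable base $T$ such that $\Pr(v\in T)=x_v$ for every vertex $v$, and
\begin{equation}\label{eq:entropy}
H(T)\ \ge\ \sum_{v}x_v\log\frac1{x_v}-\sum_{b\in B}q_b\,h(d_b)\ \ge\ \sum_{v}x_v\log\frac1{x_v}-n\log2 .
\end{equation}
The hypotheses on $d$ and $q$ hold whenever $d_a+d_b\le1$ for every edge $ab$.
\end{theorem}

The first inequality in~\eqref{eq:entropy} is attained for every $\Delta$ and $n$. In the cyclic construction, delete the edges between $A_1$ and $B_1$, and set $x_v=1/(2\Delta)$ for all $v$. The lower bound is then $n\log(2\Delta)-(n-1)\log2=\log(2\Delta^n)$. On the other hand, the events that $U_i$ is represented in $B_{i+1}$, for $i=1,\dots,n$, are nested and all have probability $1/2$. They therefore coincide almost surely, and $T$ takes at most $2\Delta^n$ values.

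\autoref{thm:entropy} has the following weighted form, in the style of the capacity bounds of Gurvits~\cite{Gur08}.

\begin{corollary}\label{cor:weights}
Under the hypotheses of \autoref{thm:entropy}, for all positive weights $(\lambda_v)_{v\in V(G)}$,
\[
\sum_{S\text{ stable base}}\ \prod_{v\in S}\lambda_v\ \ge\ 2^{-n}\prod_{v}\Big(\frac{\lambda_v}{x_v}\Big)^{x_v}.
\]
\end{corollary}

These statements add a count to several earlier existence results. For partitions and $d_v\le1/2$, the existence of a random independent transversal with prescribed marginals goes back to Aharoni, Berger and Ziv~\cite{ABZ07}, and stable bases of matroids were studied by Aharoni and Berger~\cite{AhBe06}; both papers treat arbitrary graphs. Taking $x$ uniform on each block and $\lambda\equiv1$, \autoref{cor:weights} gives at least $\prod_U|U|/2^n$ independent transversals under the sharp condition of Cambie, Haxell, Kang and Wdowinski~\cite{CHKW24} for bipartite covers, since that condition implies $d_a+d_b\le1$. When $G$ has no edges, \eqref{eq:entropy} is the entropy bound for matroid bases of Anari, Oveis Gharan and Vinzant~\cite{AOV21}.

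The proof uses neither alternating trees nor topology, and it does not assume \autoref{thm:haxell}. We fix the ratios $q_b$ and let the marginals vary. This defines a polytope, and a dimension count in the manner of Beck and Fiala~\cite{BeFi81} shows that all its points are averages of stable bases. We then examine a point where~\eqref{eq:entropy} fails by the largest amount. Second derivatives bound a certain variance from below by the dimension of the polytope, while integrality bounds it from above. The idea of setting maximum entropy against the dimension of a face appears in a recent preprint on perfect matchings~\cite{OAI26}, and we claim no novelty for it. Our contribution is a polytope and an entropy bound for which the two estimates balance exactly.

The final section describes what remains of \autoref{conj:bko}.

\section{Proof of the main theorem}

We use two standard facts about a matroid $M$ on a finite set $V$; see~\cite[Section~2]{FeSt05}.
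\begin{itemize}
\item[(M1)] Every nonempty face of $P(M)$ equals $P(M')$ for some matroid $M'$ on $V$. In particular, every base of $M'$ is a base of $M$.
\item[(M2)] The affine hull of $P(M)$ is defined by the equations $y(C)=\operatorname{rank}(C)$, where $C$ ranges over the connected components of $M$.
\end{itemize}
For partitions both facts are immediate: one passes to a face by forbidding some vertices, and there is one equation for each block. A reader interested only in \autoref{thm:main} may keep to this case.

An \emph{instance} consists of a bipartite graph $G$ with specified sides $A$ and $B$, a matroid $M$ on $V=V(G)$, and positive numbers $(q_b)_{b\in B}$ satisfying~\eqref{eq:budget}. We allow $V$ to be empty. Given an instance, we write $n$ for the rank of $M$ and define the polytope
\begin{equation}\label{eq:Q}
Q=\big\{y\in P(M):\ y_b=q_b\big(1-y(N(b))\big)\text{ for all }b\in B\big\}.
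\end{equation}
For $y\in Q$ we have $y(V)=n$, and $0\le y(N(b))\le1$ for all $b\in B$. So
\[
\Phi(y)=\sum_{v\in V}y_v\log\frac1{y_v}-\sum_{b\in B}q_b\,h\big(y(N(b))\big)
\]
is a continuous function on $Q$. We call $y\in Q$ \emph{good} if there is a random stable base $T$ with $\Pr(v\in T)=y_v$ for all $v$ and $H(T)\ge\Phi(y)$. Our aim is to show that every point of $Q$ is good.

\subsection{Reducing instances}

We call a point $y\in Q$ \emph{reduced} if it lies in the relative interior of $P(M)$, all its coordinates lie in $(0,1)$, and no vertex of $B$ is isolated in $G$.

\begin{lemma}\label{lem:reduce}
Let $y\in Q$, and let $F$ be the smallest face of $P(M)$ containing $y$. There is an instance, with matroid $M'$, and a reduced point $y'$ of that instance such that $\dim P(M')=\dim F$ and such that $y$ is good if $y'$ is good.
\end{lemma}

\begin{proof}
We make four changes in turn. Each preserves~\eqref{eq:budget}, the remaining equations in~\eqref{eq:Q}, and the value of $\Phi$ at our point.

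First, using (M1), replace $M$ by the matroid with polytope $F$. Now $y$ is in the relative interior, so the vertices with $y_v=0$ are loops and those with $y_v=1$ are coloops.

Second, delete all vertices with $y_v=0$. This changes no sum $y(N(b))$. A deleted vertex $b\in B$ has $y(N(b))=1$, so its contribution $-q_bh(1)$ to $\Phi$ is zero.

Third, delete all vertices with $y_v=1$. Such vertices are isolated. Indeed, for any remaining edge $ab$ we have $q_b\le1$ by~\eqref{eq:budget}, so $y_b\le q_b(1-y_a)\le1-y_a$, and both $y_a$ and $y_b$ are positive. The deleted vertices therefore contribute nothing to $\Phi$, as $h(0)=0$. Adding them to any stable base of the new instance gives a stable base of the old one.

Finally, move each isolated vertex $b\in B$ to $A$ and discard $q_b$. Again $\Phi$ is unchanged because $h(0)=0$.

The resulting point is reduced. Deleting loops and coloops does not affect the dimension of the base polytope, and a random stable base for the new point yields one for $y$ with the same entropy.
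\end{proof}

The directions in which a reduced point can move form the vector space
\[
Z=\big\{z\in\R^V:\ z(C)=0\text{ for every component $C$ of $M$},\quad z_b=-q_b\,z(N(b))\text{ for all }b\in B\big\}.
\]
More precisely, by (M2), if $y$ is reduced and $z\in Z$, then $y+tz\in Q$ for all sufficiently small $|t|$, and $y+tz\in Q$ for every $t$ such that $y+tz\in P(M)$.

\begin{lemma}\label{lem:dimension}
If $V\ne\emptyset$ and $Q$ has a reduced point, then $\dim Z\ge\max\{1,\,|A|-n\}$.
\end{lemma}

\begin{proof}
Let $y$ be reduced. Then $M$ has no loops, so it has at most $n$ components. As $N(b)\subseteq A$ for $b\in B$, the equations $z_b=-q_bz(N(b))$ alone define a space of dimension $|A|$. Hence $\dim Z\ge|A|-n$.

For $a\in A$ and $b\in N(a)$ we have $y_b\le q_b(1-y_a)$. Thus, by~\eqref{eq:budget},
\begin{equation}\label{eq:closed}
y_a+y(N(a))\ \le\ y_a+q(N(a))(1-y_a)\ \le\ 1 .
\end{equation}
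Since every vertex of $B$ has a neighbour,
\[
n=y(V)\le\sum_{a\in A}\big(y_a+y(N(a))\big)\le|A| .
\]
If $|A|>n$, we are done. If $|A|=n$, then equality holds throughout~\eqref{eq:closed} for every $a$, and so $q(N(a))=1$ because $y_a<1$. Any solution of the equations $z_b=-q_bz(N(b))$ then satisfies
\[
z(V)=\sum_{a\in A}z_a\big(1-q(N(a))\big)=0 .
\]
So one of the equations $z(C)=0$ is redundant, and $\dim Z\ge|A|-(n-1)=1$.
\end{proof}

\subsection{Curvature and variance}

We need one estimate for the concavity of the true maximum entropy, and one for that of $\Phi$. The first holds for any nonempty family $\mathcal F$ of subsets of $V$. Let $P$ be the convex hull of the indicator vectors $\mathbf 1_S$, $S\in\mathcal F$. For $y\in P$, let $\Ent(y)$ be the largest entropy of a probability distribution on $\mathcal F$ with marginals $y$. By compactness and the strict concavity of entropy, this maximum is attained by a unique distribution $\mu_y$.

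\begin{lemma}\label{lem:curvature}
The function $\Ent$ is continuous on $P$. Suppose that $y\pm tz\in P$ for all sufficiently small $t>0$, and let $X$ be the indicator vector of a random set with distribution $\mu_y$. Then, for every $\omega\in\R^V$,
\[
\liminf_{t\to0^+}\ \frac{2\Ent(y)-\Ent(y+tz)-\Ent(y-tz)}{t^2}\ \ge\ 2\,\omega\cdot z-\Var(\omega\cdot X).
\]
\end{lemma}

\begin{proof}
The function $\Ent$ is nonnegative and concave, and it is upper semicontinuous by compactness. Fix $y\in P$ and $\eta\in(0,1)$. Since $P$ is a polytope, every $y'\in P$ sufficiently close to $y$ lies in $(1-\eta)y+\eta P$, and so has $\Ent(y')\ge(1-\eta)\Ent(y)$. This proves continuity.

Now put $\nu^\pm=\mu_{y\pm tz}$, and let $\nu=(\nu^++\nu^-)/2$ and $\delta=(\nu^+-\nu^-)/2$. The distribution $\nu$ has marginals $y$, while $\sum_S\delta(S)=0$ and $\sum_S\delta(S)\mathbf 1_S=tz$. Here and below the sums are over the support of $\nu$. The inequality
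\[
(1+s)\log(1+s)+(1-s)\log(1-s)\ge s^2\qquad(|s|\le1),
\]
applied with $s=\delta(S)/\nu(S)$, gives
\[
2\Ent(y)-\Ent(y+tz)-\Ent(y-tz)\ \ge\ 2H(\nu)-H(\nu^+)-H(\nu^-)\ \ge\ \sum_S\frac{\delta(S)^2}{\nu(S)} .
\]
Let $f(S)=t\,\omega\cdot(\mathbf 1_S-y)$. As $\delta^2/\nu\ge2\delta f-\nu f^2$ pointwise, the last sum is at least
\[
t^2\Big(2\,\omega\cdot z-\Var_{S\sim\nu}(\omega\cdot\mathbf 1_S)\Big).
\]
It remains to show that $\nu\to\mu_y$ as $t\to0^+$. We have $2H(\nu)\ge\Ent(y+tz)+\Ent(y-tz)$, and the right-hand side tends to $2\Ent(y)$. So every limit point of $\nu$ has marginals $y$ and entropy $\Ent(y)$, and must equal $\mu_y$.
\end{proof}

We return to an instance. Given a reduced point $y$, define a symmetric bilinear form on $\R^V$ by
\[
W(z,z')=\sum_{a\in A}\frac{z_az'_a}{y_a}-\sum_{b\in B}q_b\,\frac{z(N(b))\,z'(N(b))}{y(N(b))} .
\]
All the denominators are positive because $y$ is reduced. The number $|A|-n$ from \autoref{lem:dimension} reappears in part (iii) of the next lemma, and this is the key to the proof.

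\begin{lemma}\label{lem:form}
Let $y\in Q$ be reduced.
\begin{itemize}
\item[\textup{(i)}] The form $W$ is positive semidefinite on $\R^V$.
\item[\textup{(ii)}] For $z\in Z$, we have $2\Phi(y)-\Phi(y+tz)-\Phi(y-tz)=t^2W(z,z)+o(t^2)$ as $t\to0$.
\item[\textup{(iii)}] If $X$ is any random vector in $\{0,1\}^V$ with $\E X=y$, then $\E\,W(X-y,X-y)\le|A|-n$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By the Cauchy--Schwarz inequality and~\eqref{eq:budget},
\[
\sum_{b\in B}q_b\frac{z(N(b))^2}{y(N(b))}\ \le\ \sum_{b\in B}q_b\sum_{a\in N(b)}\frac{z_a^2}{y_a}\ =\ \sum_{a\in A}q(N(a))\frac{z_a^2}{y_a}\ \le\ \sum_{a\in A}\frac{z_a^2}{y_a}.
\]

(ii) For any $u\in Q$ and $b\in B$, the equation in~\eqref{eq:Q} gives
\[
u_b\log\frac1{u_b}=u_b\log\frac1{q_b}-q_b\big(1-u(N(b))\big)\log\big(1-u(N(b))\big).
\]
The last term cancels one of the two terms of $q_bh(u(N(b)))$. Hence, throughout $Q$,
\[
\Phi(u)=\sum_{a\in A}u_a\log\frac1{u_a}+\sum_{b\in B}u_b\log\frac1{q_b}+\sum_{b\in B}q_b\,u(N(b))\log u(N(b)).
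\]
This expression is smooth near $y$. Its middle sum is linear, so its second derivative at $y$ in the direction $z$ is $-W(z,z)$.

(iii) For $b\in B$, the random variable $K=X(N(b))$ is an integer with mean $d=y(N(b))$. Since $K^2\ge K$, we have $\Var K\ge d(1-d)$. Therefore
\begin{align*}
\E\,W(X-y,X-y)&=\sum_{a\in A}\frac{\Var X_a}{y_a}-\sum_{b\in B}q_b\frac{\Var X(N(b))}{y(N(b))}\\
&\le\sum_{a\in A}(1-y_a)-\sum_{b\in B}q_b\big(1-y(N(b))\big)\\
&=|A|-y(A)-y(B)\ =\ |A|-n.\qedhere
\end{align*}
\end{proof}

\subsection{Counting independent transversals}

We now combine the three estimates.

\begin{lemma}\label{lem:good}
In every instance, every point of $Q$ is good.
\end{lemma}

\begin{proof}
We use induction on $\dim P(M)$. By \autoref{lem:reduce}, we may assume that $Q$ has a reduced point. If $V=\emptyset$, then the empty base shows that this point is good, so assume that $V\ne\emptyset$. By \autoref{lem:dimension}, the number $k=\dim Z$ satisfies
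\begin{equation}\label{eq:k}
k\ge1\qquad\text{and}\qquad k\ge|A|-n .
\end{equation}
In particular, the case $\dim P(M)=0$ has been dealt with.

Let $\partial Q$ denote the set of points of $Q$ that lie on a proper face of $P(M)$. All these points are good, by \autoref{lem:reduce} and the induction hypothesis. Since $Q$ has a reduced point, $M$ has neither loops nor coloops and $B$ has no isolated vertices. Hence every point of $Q\setminus\partial Q$ is reduced.

Let $\mathcal F$ be the family of stable bases, and let $P$ and $\Ent$ be as in \autoref{lem:curvature}. We first show that $Q\subseteq P$. Certainly $\partial Q\subseteq P$. Given $y\in Q\setminus\partial Q$, choose a nonzero $z\in Z$. The line $y+\R z$ meets $P(M)$ in a segment that lies in $Q$ and has both endpoints in $\partial Q$. So $y\in P$ by convexity.

Thus $\Theta=\Phi-\Ent$ is a continuous function on $Q$, and $\Theta\le0$ on $\partial Q$. We must show that $\Theta\le0$ on all of $Q$, so suppose that $\max_Q\Theta>0$. Choose $\varepsilon>0$ with $\varepsilon|V|<\max_Q\Theta$, and let $y$ maximise $\Theta(y)+\varepsilon\|y\|_2^2$ over $Q$. On $\partial Q$ this function is at most $\varepsilon|V|$. So $y\notin\partial Q$, and $y$ is reduced.

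Let $W$ be the form associated with $y$, and let $X$ be the indicator vector of a random stable base with distribution $\mu_y$. For $z\in Z$ and small $t>0$, both $y+tz$ and $y-tz$ lie in $Q$. The choice of $y$ then gives
\[
2\Phi(y)-\Phi(y+tz)-\Phi(y-tz)\ \ge\ 2\Ent(y)-\Ent(y+tz)-\Ent(y-tz)+2\varepsilon t^2\|z\|_2^2 .
\]
Divide by $t^2$ and let $t\to0^+$. By \autoref{lem:form}(ii) and \autoref{lem:curvature},
\begin{equation}\label{eq:second}
W(z,z)\ \ge\ 2\,\omega\cdot z-\Var(\omega\cdot X)+2\varepsilon\|z\|_2^2
\qquad\text{for all }z\in Z\text{ and }\omega\in\R^V .
\end{equation}

Taking $\omega=0$ shows that $W$ is positive definite on $Z$. Let $z^1,\dots,z^k$ be a basis of $Z$ that is orthonormal for $W$. For each $j$, apply~\eqref{eq:second} with $z=z^j$ and with the vector $\omega$ that represents the linear functional $W(z^j,\cdot)$. Then $W(z,z)=\omega\cdot z=1$, and we obtain
\begin{equation}\label{eq:var}
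\E\big[W(z^j,X-y)^2\big]=\Var(\omega\cdot X)>1 .
\end{equation}
By \autoref{lem:form}(i), Bessel's inequality $\sum_jW(z^j,\xi)^2\le W(\xi,\xi)$ holds for every $\xi\in\R^V$. We sum~\eqref{eq:var} over $j$, recalling that $k\ge1$, and use \autoref{lem:form}(iii) to find
\[
k\ <\ \E\,W(X-y,X-y)\ \le\ |A|-n .
\]
This contradicts~\eqref{eq:k}.
\end{proof}

\begin{proof}[Proof of \autoref{thm:entropy}]
The data $G$, $M$ and $q$ form an instance with $x\in Q$. By \autoref{lem:good}, there is a random stable base with marginals $x$ that satisfies the first inequality in~\eqref{eq:entropy}. The second inequality follows from $h\le\log2$ and
\[
\sum_{b\in B}q_b=\sum_{b\in B}(x_b+q_bd_b)=x(B)+\sum_{a\in A}x_a\,q(N(a))\le x(V)=n .
\]

Finally, suppose that $d_a+d_b\le1$ for every edge $ab$. If $b\in B$ is isolated, then $d_b=0$. Otherwise any neighbour $a$ of $b$ has $d_a\ge x_b>0$, and so $d_b<1$. For a non-isolated $a\in A$ we have
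\[
q(N(a))=\sum_{b\in N(a)}\frac{x_b}{1-d_b}\le\sum_{b\in N(a)}\frac{x_b}{d_a}=1 ,
\]
and~\eqref{eq:budget} is trivial for isolated $a$.
\end{proof}

\begin{proof}[Proof of \autoref{cor:weights}]
Let $T$ be the random stable base from \autoref{thm:entropy}. By Jensen's inequality,
\[
\log\sum_{S\text{ stable base}}\ \prod_{v\in S}\lambda_v\ \ge\ H(T)+\E\sum_{v\in T}\log\lambda_v\ =\ H(T)+\sum_vx_v\log\lambda_v .
\]
Now apply~\eqref{eq:entropy}.
\end{proof}

It remains to deduce the main theorem, repeated here.

\mainTheorem*

\begin{proof}
Let $M$ be the matroid whose bases are the transversals of $\U$, and set $x_v=1/|U|$ for $v\in U\in\U$. Then $d_v\le\Delta/(2\Delta)=1/2$ for every vertex $v$, so \autoref{thm:entropy} applies to any bipartition $(A,B)$ of $G$. The resulting random independent transversal $T$ satisfies
\[
\log|\IT(G,\U)|\ \ge\ H(T)\ \ge\ \sum_{U\in\U}\log|U|-n\log2 ,
\]
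which is the first assertion.

For the second, let $B$ be the smaller side of the given bipartition. Since $|A|+|B|=2\Delta n$ and $|A|-|B|\ge2\Delta$, we have $|B|\le(n-1)\Delta$. Moreover $q_b\le2x_b=1/\Delta$ for every $b\in B$. The first inequality in~\eqref{eq:entropy} therefore gives
\[
\log|\IT(G,\U)|\ \ge\ n\log(2\Delta)-\frac{|B|}{\Delta}\log2\ \ge\ \log(2\Delta^n).\qedhere
\]
\end{proof}

\section{Concluding remarks}

\autoref{thm:main} identifies the exact exponential rate of supersaturation at Haxell's threshold for bipartite graphs. Several questions remain.

\begin{itemize}
\item
Does the bound $\Delta^n$ hold for all graphs? One can write down the polytope~\eqref{eq:Q} whenever $A$ is an independent set and $B$ is its complement. The main difficulty is the last step of \autoref{lem:reduce}. In a bipartite graph, a vertex of $B$ with no neighbour in $A$ is isolated and changes sides at no cost. In general it may still have neighbours in $B$, and we have not found a replacement for $\Phi$ that allows the move without loss.

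\item
Can the last factor of $2$ be recovered for balanced bipartite graphs? When $q(N(a))=1$ for all $a\in A$, the proof of \autoref{lem:dimension} shows that one block equation is redundant. This spare dimension is the natural source of the missing factor, but it can disappear once a vertex of $B$ has been deleted.

\item
What is the least exponential rate for blocks of size $t>2\Delta$? Is it still attained by disjoint unions of copies of $K_{\Delta,\Delta}$, at least when $\Delta$ divides $t$?

\item
Our proof bounds the entropy of the distribution $\mu_x$ without constructing it. Can $\mu_x$ be sampled efficiently under the hypotheses of \autoref{thm:entropy}?
\end{itemize}

The equality case of \autoref{thm:entropy} suggests the following strengthening of \autoref{conj:bko}.

\begin{conjecture}
Let $G$ be any graph and let $\U$ be a partition of $V(G)$ into $n$ blocks. Suppose that $x\in(0,1]^{V(G)}$ satisfies $x(U)=1$ for every block $U$ and $x(N(v))\le1/2$ for every vertex $v$. Then there is a random independent transversal $T$ with marginals $x$ such that
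\[
H(T)\ge\sum_vx_v\log\frac1{x_v}-(n-1)\log2 .
\]
\end{conjecture}

\end{document}
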